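\documentclass[a4paper]{amsart}

\usepackage{a4wide,amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newtheorem{genass}[lem]{General Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nz}{\mathbb{N}_{0}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\om}{\Omega}
\newcommand{\cpt}{\hookrightarrow}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sHc}{\mathring{\mathsf{H}}{}}
\newcommand{\sHt}{\widetilde{\mathsf{H}}{}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Cc}{\mathring{\mathsf{C}}{}^{\infty}}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\tM}{\boldsymbol{M}}
\newcommand{\tN}{\boldsymbol{N}}
\newcommand{\tI}{\boldsymbol{I}}
\newcommand{\opA}{\mathrm{A}}
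\newcommand{\opB}{\mathrm{B}}
\newcommand{\opG}{\mathrm{G}}
\newcommand{\opK}{\mathrm{K}}
\newcommand{\opP}{\mathrm{P}}
\newcommand{\opQ}{\mathrm{Q}}
\newcommand{\opS}{\mathrm{S}}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\symna}{sym\nabla}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\RR}{RotRot^{\top}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\title[The Elasticity Complex and Taylor's Formula]
{The Elasticity Complex:\\ Compact Embeddings by Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pauly and Zulehner on compact embeddings
and closed ranges for the elasticity complex. It covers all bounded strong Lipschitz
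domains and all Sobolev orders of the original result.
Taylor's formula, averaged over a cone, represents a function by its second derivatives,
and a matrix identity expresses second derivatives through the operators of the complex.
The theorem then follows from Rellich's selection theorem and the Riesz theory of
compact operators. The proof needs no result on the de Rham complex,
no pseudodifferential calculus, and no assumption on the topology at any stage.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\om\subset\R^{3}$ be a bounded strong Lipschitz domain.
The symmetric gradient, the Saint-Venant operator $\RR\tM=\Rot\big((\Rot\tM)^{\top}\big)$,
and the divergence form the elasticity complex
$$\sL^{2}(\om)\xrightarrow{\ \symna\ }\sL^{2}_{\bbS}(\om)
\xrightarrow{\ \RR\ }\sL^{2}_{\bbS}(\om)
\xrightarrow{\ \Div\ }\sL^{2}(\om).$$
The outer spaces consist of vector fields, the inner ones of symmetric tensor fields,
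and $\Rot$ and $\Div$ act on rows. Each of these unbounded operators can be realised with
homogeneous boundary conditions, indicated by a ring on its domain of definition, or without.

Pauly and Zulehner \cite[Theorem 4.11]{PZ} proved the compactness of
\begin{align*}
\sHc_{\bbS}(\RR,\om)\cap\sH_{\bbS}(\Div,\om)&\cpt\sL^{2}_{\bbS}(\om),\\
\sHc_{\bbS}(\Div,\om)\cap\sH_{\bbS}(\RR,\om)&\cpt\sL^{2}_{\bbS}(\om).
\end{align*}
Their theorem also contains the analogous embeddings of every Sobolev order
and the closedness of all ranges in the associated domain complexes.
Helmholtz type decompositions and Friedrichs/Poincar\'e type estimates are then
a matter of functional analysis. The purpose of this note is to prove the whole theorem
directly, see Theorem \ref{theo:main}.

For the de Rham complex the corresponding embeddings go back to
Weck \cite{Weck}, Weber \cite{Weber}, and Picard \cite{Picard};
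see \cite{LSW} for a recent account.
The proofs known to us for the elasticity complex all start from the de Rham complex.
In \cite{PZ}, regular de Rham potentials on topologically trivial domains are
composed to obtain potentials for elasticity. These give regular decompositions,
which are carried over to general domains by a cutting lemma.
Pauly and Schomburg \cite{PS} extend this approach to mixed boundary conditions.
Arnold and Hu \cite{AH} use the Bernstein-Gelfand-Gelfand (BGG) construction to
transfer the results of Costabel and McIntosh \cite{CM}, which rest on
pseudodifferential operators.

We use two elementary identities instead. The first is Taylor's formula
\begin{equation}
\label{taylor}
u(x)=u(x+y)-(\partial_{y}u)(x+y)+\int_{0}^{1}t\,(\partial_{y}^{2}u)(x+ty)\,dt,
\qquad\partial_{y}:=y\cdot\nabla,
\end{equation}
where $\partial_{y}$ is the derivative along the fixed vector $y$.
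The second says that, for symmetric $\tM$,
\begin{equation}
\label{saintvenant}
\partial_{y}^{2}\tM
=\symna\big(2\,\partial_{y}\tM y-\nabla(y^{\top}\tM y)\big)
+(\spn y)(\RR\tM)(\spn y)^{\top},
\end{equation}
where $\spn y$ is the matrix of the cross product with $y$.
We insert \eqref{saintvenant} into \eqref{taylor} and average over $y$ in a small ball.
The average is a convolution, and a one-line estimate of its symbol shows that it gains
two derivatives. Hence $\tM$ is a symmetric gradient plus a more regular field.
Taking $y$ to point into $\om$ treats fields without boundary conditions,
and taking it to point outwards treats fields with boundary conditions.
The cut-off functions are applied after the convolution, so $\tM$ itself
never has to be localised.

\begin{rem}[Sources]
\label{rem:sources}
The ingredients have a long history.
Lemma \ref{lem:rep} is a form of Sobolev's integral representation.
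Smith \cite{Smith} combined representations over cones with polynomial identities
to prove inequalities of Korn type; see \cite{IMOT} for a recent general theory of
integral formulas for over- and underdetermined operators.
Convolutions supported in a cone serve as potentials for the de Rham complex in \cite{CMT}.
Identity \eqref{saintvenant} is the classical relation behind the Ces\`aro-Volterra formula,
which is extended to the whole complex for smooth fields in \cite{CHS}.
The closest earlier result is due to \v{C}ap and Hu \cite{CH}. They derive a homotopy formula
as in Theorem \ref{theo:hom}, even with a smoothing remainder,
from \cite{CM} by the BGG construction.
Gluing local homotopies and applying Fredholm theory to the remainder
is the scheme of \cite{CM}, and the integration by parts in Lemma \ref{lem:sel}
is the argument of \cite[Theorem 2.11]{PZ}.
Our contribution is to obtain the homotopy formula from one scalar lemma and
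one matrix computation, so that none of these results is needed.
\end{rem}

Section \ref{sec:not} fixes the spaces and lists the standard facts on
Sobolev spaces that we use. Section \ref{sec:scalar} contains the scalar lemma,
and Section \ref{sec:ela} the homotopy formula and the theorem.
The matrix computation is carried out in Appendix \ref{app:formulas}.

\section{Notations and Preliminaries}
\label{sec:not}

We write $\bbS$ for the symmetric $3\times3$ matrices,
$\sym\tM:=\frac12(\tM+\tM^{\top})$, and $(\spn y)z:=y\times z$ for $y,z\in\R^{3}$.
The test functions on an open set $V$ are denoted by $\Cc(V)$.

\subsection{Domains}

\begin{genass}
The domain $\om\subset\R^{3}$ is bounded, and near each boundary point it is,
in suitable Cartesian coordinates, the set above the graph of a Lipschitz function.
\end{genass}

\begin{lem}[Cone property]
\label{lem:cone}
Let $U=\om$ or $U=\R^{3}\setminus\overline{\om}$.
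There are finitely many pairs of open balls $V_{\ell},W_{\ell}$ such that
the $V_{\ell}$ cover $\overline{\om}$ and
$$x+ty\in U\qquad\text{for all }x\in U\cap V_{\ell},\ y\in W_{\ell},\ t\in[0,1].$$
\end{lem}

\begin{proof}
By compactness it suffices to find, for each $z\in\overline{\om}$, one pair $V,W$ with $z\in V$.
Let $V$ and $V'$ be the balls around $z$ with radii $\delta$ and $2\delta$.
If $z\in\om$, choose $\delta$ with $V'\subset\om$ and put $W:=\{|y|<\delta\}$.
Otherwise choose $\delta$ and coordinates $x=(x',x_{3})$ such that
$U\cap V'=\{x\in V':x_{3}>\gamma(x')\}$, where $\gamma$ has Lipschitz constant $\lambda$.
Let $W$ be a ball contained in $\{|y|<\delta,\ y_{3}>\lambda|y'|\}$.
Then $x+ty\in V'$ and $x_{3}+ty_{3}>\gamma(x')+\lambda t|y'|\geq\gamma(x'+ty')$.
\end{proof}

\subsection{Sobolev Spaces}

We work with two scales of Hilbert spaces, indexed by $s\in\Z$:
$$\sH^{s}(\om):=\big\{u|_{\om}:u\in\sH^{s}(\R^{3})\big\},\qquad
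\sHt^{s}(\om):=\big\{u\in\sH^{s}(\R^{3}):\supp u\subset\overline{\om}\big\}.$$
The first carries the quotient norm, and its elements are differentiated as
distributions in $\om$. The second carries the subspace norm, and its elements are
differentiated as distributions in $\R^{3}$.
For $m\in\Nz$ let $\sHc^{m}(\om)$ be the closure of $\Cc(\om)$ in $\sH^{m}(\om)$.
We use the following textbook facts, see \cite[Chapter 3]{McLean}.
\begin{itemize}
\item[\bf(S1)]
$\sH^{m}(\om)$ is the usual Sobolev space, and $\sH^{-m}(\om)$ is the dual of $\sHc^{m}(\om)$.
\item[\bf(S2)]
Extension by zero, $u\mapsto\widetilde{u}$, is an isomorphism of
$\sHc^{m}(\om)$ onto $\sHt^{m}(\om)$.
\item[\bf(S3)]
(Rellich) The embeddings $\sH^{s+1}(\om)\cpt\sH^{s}(\om)$ and
$\sHt^{s+1}(\om)\cpt\sHt^{s}(\om)$ are compact.
\end{itemize}
From now on $\sX^{s}$ denotes either of the two scales, and $\sY^{s}$ the other one.
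By (S2) we may identify $\sX^{0}=\sY^{0}=\sL^{2}(\om)$.
A linear operator on $\bigcup_{s}\sX^{s}$ is said to have \emph{order} $k$ if
it maps $\sX^{s}$ boundedly into $\sX^{s-k}$ for every $s$.
Spaces of vector and tensor fields are defined componentwise,
and a subscript $\bbS$ indicates values in $\bbS$.

\subsection{Operators and Complexes}

Put
$$\opA_{0}:=\symna,\qquad\opA_{1}:=\RR,\qquad\opA_{2}:=\Div,\qquad\opA_{3}:=0.$$
The first three have orders $r_{0}=1$, $r_{1}=2$, $r_{2}=1$, and $\opA_{i}\opA_{i-1}=0$.
We write $\sX^{s}_{i}$ for the fields of class $\sX^{s}$ on which $\opA_{i}$ acts.
These are vector fields for $i=0,3$ and symmetric tensor fields for $i=1,2$.

We recall the spaces of \cite{PZ}, with their graph norms. For $n\in\Z$ and $n'\in\{n,n-1\}$,
\begin{align*}
\sH^{n,n'}_{\bbS}(\RR,\om)&:=\big\{\tM\in\sH^{n}_{\bbS}(\om):\RR\tM\in\sH^{n'}_{\bbS}(\om)\big\},\\
\sH^{n}_{\bbS}(\Div,\om)&:=\big\{\tN\in\sH^{n}_{\bbS}(\om):\Div\tN\in\sH^{n}(\om)\big\}.
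\end{align*}
Two equal indices are written once, and a single index $0$ may be dropped.
The closures of the symmetric test fields in $\sH_{\bbS}(\RR,\om)$ and $\sH_{\bbS}(\Div,\om)$
are $\sHc_{\bbS}(\RR,\om)$ and $\sHc_{\bbS}(\Div,\om)$.
For $m,m'\in\Nz$ with $m'\in\{m,m-1\}$,
\begin{align*}
\sHc^{m,m'}_{\bbS}(\RR,\om)
&:=\big\{\tM\in\sHc_{\bbS}(\RR,\om)\cap\sHc^{m}_{\bbS}(\om):\RR\tM\in\sHc^{m'}_{\bbS}(\om)\big\},\\
\sHc^{m}_{\bbS}(\Div,\om)
&:=\big\{\tN\in\sHc_{\bbS}(\Div,\om)\cap\sHc^{m}_{\bbS}(\om):\Div\tN\in\sHc^{m}(\om)\big\}.
\end{align*}
Up to signs, the elasticity domain complexes of \cite{PZ} are
\begin{gather}
\label{complexbc}
\{0\}\to\sHc^{m+1}(\om)\xrightarrow{\opA_{0}}\sHc^{m,m'}_{\bbS}(\RR,\om)
\xrightarrow{\opA_{1}}\sHc^{m'}_{\bbS}(\Div,\om)\xrightarrow{\opA_{2}}\sHc^{m'}(\om)\to\RM,\\
\label{complexfree}
\RM\to\sH^{n+1}(\om)\xrightarrow{\opA_{0}}\sH^{n,n'}_{\bbS}(\RR,\om)
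\xrightarrow{\opA_{1}}\sH^{n'}_{\bbS}(\Div,\om)\xrightarrow{\opA_{2}}\sH^{n'}(\om)\to\{0\}.
\end{gather}
Here $\RM$ is the six-dimensional space of rigid motions, and the outer arrows are
inclusions and $\sL^{2}(\om)$-orthogonal projections.

Let $D_{0},\dots,D_{3}$ denote the four Sobolev spaces in one of these complexes.
In \eqref{complexbc} we have
\begin{equation}
\label{zeroext}
\opA_{i}\widetilde{u}=\widetilde{\opA_{i}u}\quad\text{in }\R^{3}
\qquad\text{for }u\in D_{i},
\end{equation}
because this holds for test fields and is preserved under limits in the graph norm.
We therefore regard \eqref{complexbc} as a complex in the scale $\sX=\sHt$,
and \eqref{complexfree} as a complex in the scale $\sX=\sH$.
Put $(s_{1},s_{2},s_{3}):=(m,m',m')$ in the first case and $(s_{1},s_{2},s_{3}):=(n,n',n')$ in the second.
By the definitions and (S2), there are continuous inclusions
\begin{equation}
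\label{inclusions}
\sX_{i-1}^{s_{i}+r_{i-1}}\subset D_{i-1},\qquad D_{i}\subset\sX_{i}^{s_{i}},\qquad i=1,2,3.
\end{equation}

\section{A Scalar Representation Formula}
\label{sec:scalar}

\begin{lem}[Representation by second derivatives]
\label{lem:rep}
On the scalar scale $\sX$ there are operators $\opS$ and $\opG_{jk}$, $j,k=1,2,3$, with
$$\id=\opS+\sum_{j,k}\opG_{jk}\,\partial_{j}\partial_{k},$$
such that $\opS$, $\opG_{jk}$, and the commutators $[\opG_{jk},\partial_{p}]$, $p=1,2,3$,
all have order $-2$.
\end{lem}

\begin{proof}
Let $U:=\om$ if $\sX=\sH$, and $U:=\R^{3}\setminus\overline{\om}$ if $\sX=\sHt$.
Take $V_{\ell},W_{\ell}$ from Lemma \ref{lem:cone}.
For $\chi\in\Cc(V_{\ell})$, $\psi\in\Cc(W_{\ell})$, and a Schwartz function $u$ define
$$\opS_{\chi,\psi}u(x):=\chi(x)\int\psi(y)\,u(x+y)\,dy,\qquad
\opG_{\chi,\psi}u(x):=\chi(x)\int_{0}^{1}t\int\psi(y)\,u(x+ty)\,dy\,dt.$$

$\bullet$
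Apart from the factor $\chi$, these are Fourier multipliers with the symbols
$\check{\psi}(\xi):=\int\psi(y)e^{\mathrm{i}y\cdot\xi}\,dy$ and $\int_{0}^{1}t\,\check{\psi}(t\xi)\,dt$.
We have $|\check{\psi}(\xi)|\leq c\,(1+|\xi|)^{-3}$ and
$$\int_{0}^{1}\frac{t\,dt}{(1+t|\xi|)^{3}}=\frac{1}{2(1+|\xi|)^{2}}.$$
So both operators extend to bounded maps $\sH^{s}(\R^{3})\to\sH^{s+2}(\R^{3})$ for every $s$.
Moreover, $[\opG_{\chi,\psi},\partial_{p}]=-\opG_{\partial_{p}\chi,\psi}$ is an operator of the same kind.

$\bullet$
The transposes of the two operators map any $\phi\in\Cc(U)$ to smooth functions supported in
$$\big\{x+ty:x\in\supp(\chi\phi),\ y\in\supp\psi,\ t\in[0,1]\big\},$$
which is a compact subset of $U$ by Lemma \ref{lem:cone}.
Hence both operators preserve the property of vanishing in $U$.
The elements of $\sH^{s}(\R^{3})$ that vanish in $U$ form a closed subspace.
If $\sX=\sHt$, then $\sX^{s}$ is this subspace, and if $\sX=\sH$, then $\sX^{s}$ is the quotient by it.
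In either case we obtain operators of order $-2$ on $\sX$.

$\bullet$
Choose $\varphi_{\ell}\in\Cc(V_{\ell})$ with $\sum_{\ell}\varphi_{\ell}=1$ near $\overline{\om}$,
and $\rho_{\ell}\in\Cc(W_{\ell})$ with $\int\rho_{\ell}=1$.
Multiply \eqref{taylor} by $\varphi_{\ell}(x)\rho_{\ell}(y)$, integrate over $y$, and sum over $\ell$.
After an integration by parts in the first order term this gives
$$\sum_{\ell}\varphi_{\ell}u=\opS u+\sum_{j,k}\opG_{jk}\partial_{j}\partial_{k}u,\qquad
\opS:=\sum_{\ell}\opS_{\varphi_{\ell},\,\rho_{\ell}+\dv(y\rho_{\ell})},\qquad
\opG_{jk}:=\sum_{\ell}\opG_{\varphi_{\ell},\,y_{j}y_{k}\rho_{\ell}}.$$
By density the formula holds for all $u\in\sH^{s}(\R^{3})$.
On $\sX^{s}$, multiplication by $\sum_{\ell}\varphi_{\ell}$ is the identity.
\end{proof}

\section{The Elasticity Complex}
\label{sec:ela}

\subsection{A Homotopy Formula}

For $y\in\R^{3}$ define the constant coefficient operators
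\begin{align*}
\opB_{0}(y)\tM&:=2\,\partial_{y}\tM y-\nabla(y^{\top}\tM y),\\
\opB_{1}(y)\tN&:=(\spn y)\,\tN\,(\spn y)^{\top},\\
\opB_{2}(y)\vv&:=2\,\partial_{y}\sym(\vv y^{\top})-(\dv\vv)\,yy^{\top},
\end{align*}
and $\opB_{3}(y):=0$. For $i=0,1,2$ the operator $\opB_{i}(y)$ maps $\sX_{i+1}$ to $\sX_{i}$
and has order $2-r_{i}$. It is a quadratic form in $y$, say
$\opB_{i}(y)=\sum_{j,k}y_{j}y_{k}\opB_{i}^{jk}$ with $\opB_{i}^{jk}=\opB_{i}^{kj}$.
Lemma \ref{lem:formulas} shows that $\partial_{y}^{2}=\opA_{i-1}\opB_{i-1}(y)+\opB_{i}(y)\opA_{i}$,
the case $i=1$ being \eqref{saintvenant}. Comparing coefficients, we get
\begin{equation}
\label{alghom}
\partial_{j}\partial_{k}=\opA_{i-1}\opB_{i-1}^{jk}+\opB_{i}^{jk}\opA_{i}
\quad\text{on }\sX_{i}^{s},\qquad i=1,2,3.
\end{equation}

\begin{theo}[Homotopy formula]
\label{theo:hom}
On each of the two scales there are operators $\opP_{0},\opP_{1},\opP_{2}$ of orders $-1,-2,-1$
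and operators $\opK_{1},\opK_{2},\opK_{3}$ of order $-1$ such that, with $\opP_{3}:=0$,
$$\id=\opA_{i-1}\opP_{i-1}+\opP_{i}\opA_{i}+\opK_{i}
\quad\text{on }\sX_{i}^{s},\qquad i=1,2,3,\quad s\in\Z.$$
\end{theo}

\begin{proof}
Apply Lemma \ref{lem:rep} to each component and insert \eqref{alghom}.
This is the asserted formula with
$$\opP_{i}:=\sum_{j,k}\opG_{jk}\opB_{i}^{jk},\qquad
\opK_{i}:=\opS+\sum_{j,k}[\opG_{jk},\opA_{i-1}]\,\opB_{i-1}^{jk}.$$
For $i=0,1,2$ the order of $\opP_{i}$ is $-2+(2-r_{i})=-r_{i}$.
By Lemma \ref{lem:rep} and the rule
$[\opG,\partial_{p}\partial_{q}]=[\opG,\partial_{p}]\partial_{q}+\partial_{p}[\opG,\partial_{q}]$,
the commutator $[\opG_{jk},\opA_{i-1}]$ has order $r_{i-1}-3$.
Hence $\opK_{i}$ has order $(r_{i-1}-3)+(2-r_{i-1})=-1$.
\end{proof}

\subsection{Compact Embeddings and Closed Ranges}

By (S2), a field in $\sHc^{m}_{\bbS}(\om)$ belongs to both scales.
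In the next lemma $\RR$ is taken in the scale $\sX$ and $\Div$ in the scale $\sY$.
Thus exactly one of the two is applied in $\R^{3}$ to the extension by zero.

\begin{lem}[Selection lemma]
\label{lem:sel}
For $m\in\Nz$ the space
$$\sE^{m}:=\big\{\tM\in\sHc^{m}_{\bbS}(\om):\RR\tM\in\sX^{m-1},\ \Div\tM\in\sY^{m}\big\},$$
with its graph norm, is compactly embedded in $\sHc^{m}_{\bbS}(\om)$.
\end{lem}

\begin{proof}
Let $|\cdot|$ and $\scp{\cdot}{\cdot}$ refer to $\sL^{2}(\om)$, and let $\tM\in\sE^{0}$.
By Theorem \ref{theo:hom},
$$\tM=\symna\opP_{0}\tM+\opQ\tM,\qquad\opQ:=\opP_{1}\opA_{1}+\opK_{1},$$
and both $\opP_{0}$ and $\opQ$ map $\sE^{0}$ boundedly into $\sX^{1}$. Furthermore,
$$\scp{\tM}{\symna\vv}=-\scp{\Div\tM}{\vv}\qquad\text{for all }\vv\in\sX^{1}.$$
Indeed, if $\sX=\sHt$, then $\vv\in\sHc^{1}(\om)$ and this is the definition of $\Div\tM$ in $\om$.
If $\sX=\sH$, extend $\vv$ to $\sH^{1}(\R^{3})$ and use the definition of
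$\Div\widetilde{\tM}$ in $\R^{3}$. Therefore
\begin{equation}
\label{estimate}
|\tM|^{2}\leq|\Div\tM|\,|\opP_{0}\tM|+|\tM|\,|\opQ\tM|.
\end{equation}
By (S3), a bounded sequence $(\tM_{k})$ in $\sE^{0}$ has a subsequence along which
$\opP_{0}\tM_{k}$ and $\opQ\tM_{k}$ converge in $\sL^{2}(\om)$.
Applying \eqref{estimate} to differences shows that this subsequence
is a Cauchy sequence in $\sL^{2}_{\bbS}(\om)$. This proves the case $m=0$.

For $|\alpha|\leq m$ the derivative $\partial^{\alpha}$ commutes with $\RR$, with $\Div$,
and, on $\sHc^{m}_{\bbS}(\om)$, with extension by zero. So it maps $\sE^{m}$ boundedly into $\sE^{0}$.
Hence a bounded sequence in $\sE^{m}$ has a subsequence along which all these derivatives
converge in $\sL^{2}_{\bbS}(\om)$.
\end{proof}

The choice $m'=m$ in the following theorem gives \cite[Theorem 4.11]{PZ}.
The choice $m'=m-1$ gives the stronger embeddings of \cite[Theorem 4.13]{PZ}.

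\begin{theo}[Compact embeddings and closed ranges]
\label{theo:main}
Let $m\in\Nz$ and $m'\in\{m,m-1\}$, with $m'\geq0$ in {\bf(ii)}.
Each of the following embeddings is compact:
\begin{align*}
\textbf{\upshape(i)}&&\sHc^{m+1}(\om)&\cpt\sHc^{m}(\om),\\
\textbf{\upshape(ii)}&&\sHc^{m,m'}_{\bbS}(\RR,\om)\cap\sH^{m}_{\bbS}(\Div,\om)&\cpt\sHc^{m}_{\bbS}(\om),\\
\textbf{\upshape(iii)}&&\sHc^{m}_{\bbS}(\Div,\om)\cap\sH^{m,m'}_{\bbS}(\RR,\om)&\cpt\sHc^{m}_{\bbS}(\om),\\
\textbf{\upshape(iv)}&&\sH^{m+1}(\om)&\cpt\sH^{m}(\om).
\end{align*}
Moreover, in every complex \eqref{complexbc} or \eqref{complexfree} all ranges are closed,
and for $i=1,2,3$ the range of $\opA_{i-1}$ has finite codimension in the kernel of $\opA_{i}$.
\end{theo}

\begin{proof}
$\bullet$
Assertions (i) and (iv) are contained in (S2) and (S3).
By \eqref{zeroext}, the space on the left of (ii) is continuously embedded in $\sE^{m}$
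for $(\sX,\sY)=(\sHt,\sH)$, and the space on the left of (iii) is continuously embedded in $\sE^{m}$
for $(\sX,\sY)=(\sH,\sHt)$. So Lemma \ref{lem:sel} gives (ii) and (iii).

$\bullet$
The outer arrows of the complexes have finite-dimensional ranges.
For the other arrows fix $i\in\{1,2,3\}$ and consider the Hilbert space
$\sZ:=\{u\in\sX_{i}^{s_{i}}:\opA_{i}u=0\}$. By Theorem \ref{theo:hom},
$$\opA_{i-1}\opP_{i-1}=\id-\opK_{i}\quad\text{on }\sZ.$$
The left hand side maps $\sZ$ into itself, since $\opA_{i}\opA_{i-1}=0$. Hence so does $\opK_{i}$,
and by (S3) it is a compact operator on $\sZ$.
By Riesz's theorem, $(\id-\opK_{i})\sZ$ is closed and of finite codimension in $\sZ$.
Now \eqref{inclusions} yields
$$(\id-\opK_{i})\sZ\subset\opA_{i-1}\sX_{i-1}^{s_{i}+r_{i-1}}\subset\opA_{i-1}D_{i-1}\subset\sZ.$$
Thus $\opA_{i-1}D_{i-1}$ has finite codimension in $\sZ$, and so also in the kernel of $\opA_{i}$ in $D_{i}$.
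It is the sum of a closed and a finite-dimensional subspace.
Therefore it is closed in $\sX_{i}^{s_{i}}$, and hence in $D_{i}$.
\end{proof}

\subsection{Regular Decompositions}

The regular decompositions of \cite{PZ} can also be read off from Theorem \ref{theo:hom}.
The next statement includes the space $\sHc_{\bbS}(\RR,\om)$ on general domains,
which was left aside in \cite{PZ} and taken up in \cite{PS}.

\begin{cor}[Regular decompositions]
In every complex \eqref{complexbc} or \eqref{complexfree} we have
$$D_{1}=\sX_{1}^{s_{2}+2}+\symna\sX_{0}^{s_{1}+1},\qquad
D_{2}=\sX_{2}^{s_{2}+1}+\RR\sX_{1}^{s_{2}+2},$$
and the components can be chosen by bounded linear operators.
\end{cor}

\begin{proof}
The inclusions ``$\supset$'' follow from \eqref{inclusions}.
For $\tN\in D_{2}$ use $\tN=(\opP_{2}\opA_{2}+\opK_{2})\tN+\opA_{1}\opP_{1}\tN$.
For $\tM\in D_{1}$ let $\opQ=\opP_{1}\opA_{1}+\opK_{1}=\id-\opA_{0}\opP_{0}$ as above,
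and recall that $s_{2}\in\{s_{1},s_{1}-1\}$.
Then $\opQ\tM\in\sX_{1}^{s_{1}+1}$ and $\opA_{1}\opQ\tM=\opA_{1}\tM$.
Hence $\opQ^{2}\tM=\opP_{1}\opA_{1}\tM+\opK_{1}\opQ\tM\in\sX_{1}^{s_{2}+2}$, and
$\tM=\opQ^{2}\tM+\opA_{0}\opP_{0}(\tM+\opQ\tM)$ is the required decomposition.
\end{proof}

\begin{rem}[Scope]
Since the topology of $\om$ never enters, the argument does not determine the dimensions
of the cohomology groups; for these, and for exactness on topologically trivial domains,
see \cite{PZ,AH}. Mixed boundary conditions are not treated here; see \cite{PS}.
\end{rem}

\appendix

\section{Three Identities}
\label{app:formulas}

\begin{lem}
\label{lem:formulas}
Let $y\in\R^{3}$. Distributions $\tM,\tN$ with values in $\bbS$ and $\vv$ with values in $\R^{3}$ satisfy
\begin{itemize}
\item[\bf(i)]
$\partial_{y}^{2}\tM=\symna\opB_{0}(y)\tM+\opB_{1}(y)\RR\tM$,
\item[\bf(ii)]
$\partial_{y}^{2}\tN=\RR\opB_{1}(y)\tN+\opB_{2}(y)\Div\tN$,
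\item[\bf(iii)]
$\partial_{y}^{2}\vv=\Div\opB_{2}(y)\vv$.
\end{itemize}
\end{lem}

\begin{proof}
All operators have constant coefficients. So we may replace $\nabla$ by a vector $\xi\in\R^{3}$
and $\partial_{y}$ by $a:=y\cdot\xi$, and check polynomial identities.
The operators $\symna$, $\RR$, $\Div$ become
$$\vv\mapsto\sym(\vv\xi^{\top}),\qquad
\tM\mapsto(\spn\xi)\tM(\spn\xi)^{\top},\qquad
\tN\mapsto\tN\xi.$$
The rule for the double cross product reads $(\spn y)(\spn\xi)=\xi y^{\top}-a\tI$. Hence
\begin{align*}
(\spn y)(\spn\xi)\,\tM\,(\spn\xi)^{\top}(\spn y)^{\top}
&=(\xi y^{\top}-a\tI)\,\tM\,(y\xi^{\top}-a\tI)\\
&=a^{2}\tM-2a\sym(\tM y\,\xi^{\top})+(y^{\top}\tM y)\,\xi\xi^{\top},
\end{align*}
which is (i). Interchanging $y$ and $\xi$ in this formula gives (ii). Finally,
$$\big(2a\sym(\vv y^{\top})-(\xi\cdot\vv)\,yy^{\top}\big)\xi
=a^{2}\vv+a(\xi\cdot\vv)\,y-a(\xi\cdot\vv)\,y=a^{2}\vv,$$
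which is (iii).
\end{proof}

\end{document}
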